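\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\bb}{\mathsf b}
\DeclareMathOperator{\diag}{diag}

\title[Velocity recovery without geometric assumptions]{Velocity recovery from the normal operator of a multi-velocity system without geometric assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
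Let $C^T_K=(W^T)^*KW^T$, where $W^T$ sends the Dirichlet data of a hyperbolic system on a bounded domain in $\R^n$, $n\ge2$, to the state at time $T$. Suppose $T$ exceeds the time that the slowest wave needs to fill the domain. We prove that $C^T_K$ determines a multi-velocity wave system up to gauge, hence all its velocities, and that it determines the Lam\'e parameters and density of an isotropic elastic body up to one constant factor. There is no convexity, non-trapping, coupling or span condition, and no velocity, boundary jet or exit time is assumed known. For wave systems the time threshold is sharp. This removes the auxiliary hypotheses from the recovery theorems of Yi. We also obtain uniqueness from the dynamic elastic Dirichlet-to-Neumann map in every dimension $n\ge2$, and directional collision rigidity for two conformal metrics whose ratio is nowhere locally constant.
\end{abstract}

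\maketitle
\tableofcontents

\section{Introduction}

A hyperbolic system may carry waves of several speeds, and the methods that recover a single speed from boundary data do not transfer to it automatically. In this paper we recover all the speeds from inner products of waves at one time, assuming nothing about the rays.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and outward normal $\nu$. All coefficients are smooth on $\cO$. We study $\partial_t^2u+Au=0$ for two classes of operators.
\begin{itemize}
\item[\textbf{(W)}] The wave systems
\[
A=-\diag(\nabla\cdot c_1^2\nabla,\dots,\nabla\cdot c_k^2\nabla)-\sum_{\alpha=1}^nA^\alpha\partial_\alpha-V,
\]
where $k\ge1$, $c_1\ge\dots\ge c_k>0$, and $A^\alpha,V$ are complex matrices.
\item[\textbf{(E)}] The Lam\'e systems $A=-\rho^{-1}L$, where
\[
Lu=\nabla\cdot\big(\lambda(\nabla\cdot u)I+\mu(\nabla u+\nabla u^\top)\big)
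\]
and $\rho,\mu,\lambda+\mu>0$. The speeds $c_P>c_S$ are given by $c_P^2=(\lambda+2\mu)/\rho$ and $c_S^2=\mu/\rho$.
\end{itemize}
For $f\in C^\infty([0,T]\times\pO)$ vanishing near $t=0$, let $u^f$ be the solution with Dirichlet data $f$ and zero initial data, and put $W^Tf=u^f(T)$. A \emph{weight} is a smooth positive definite Hermitian matrix $K(x)$. Following Yi \cite{Yi}, the \emph{$K$-normal operator} $C^T_K=(W^T)^*KW^T$ is defined by
\[
\langle C_K^Tf,g\rangle=\big(Ku^f(T),u^g(T)\big)_{L^2(\Omega)} .
\]
Let $d(x)$ be the distance from $x$ to $\pO$ in the slowest metric, which is $c_k^{-2}dx^2$ or $c_S^{-2}dx^2$. The \emph{filling time} is $T_*=\max_{\cO}d$.

\subsection{Motivation}
Yi \cite{Yi} showed that the singularities of $C_I^T$ can record collisions between rays of different speeds, and deduced two uniqueness theorems. Both assume that the boundary is strictly convex and the geodesics are non-trapping for every speed, that $T$ exceeds the length of every geodesic, and that the boundary jets and exit times are known. For \textbf{(W)}, \cite[Theorem 5.1]{Yi} recovers strictly ordered speeds if, in addition, every pair of components is coupled in a non-self-adjoint way and the gradients of the ratios $c_i^2/c_j^2$ span at least $n-1$ dimensions almost everywhere. For \textbf{(E)} with $n=3$, \cite[Theorem 6.1]{Yi} recovers one speed if the other is known and $\nabla\rho$ never vanishes. We show that all these conditions can be replaced by $T>T_*$.

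For \textbf{(E)}, the Dirichlet-to-Neumann (DN) map determines the normal operator with the weight $K=\rho$ \cite{BL}. Ray methods for this map need geometric hypotheses; see \cite{Rac,SUV}, and \cite{ISY} for the rigidity of homogeneous media. The static problem was solved in the plane by Imanuvilov and Yamamoto \cite{IY}. In dimension three it was solved for nearly constant $\mu$ in \cite{NU,ER}, and recently in general by OpenAI \cite{OAI} and by Diao and Durdiev \cite{DD}. Diao, Dong, Durdiev and Zhou \cite{DDDZ} then recovered $(\lambda,\mu,\rho)$ in dimension three from the DN map at one frequency, or on a time interval longer than twice the filling times of both media. These results concern the DN map and not $C^T_I$.

\subsection{From the normal operator to complex frequencies}
We do not track singularities. Equality of two normal operators gives an isometry of the state spaces that intertwines the two systems. This is the idea of the Boundary Control method, used for the self-adjoint weight in \cite{BL,DDDZ}. Our first observation is that self-adjointness is unnecessary. For any weight, the isometry transfers Cauchy data at every complex frequency, up to a multiplication operator on the boundary. In particular, the weights for which \cite{Yi} shows that collisions are invisible serve as well as any other.

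We then use complex geometrical optics. For \textbf{(W)}, the remaining step is essentially Eskin's theorem on Yang--Mills potentials \cite{Esk} if $n\ge3$, and a theorem of Albin, Guillarmou, Tzou and Uhlmann \cite{AGTU} if $n=2$. Eskin compares two transport equations by a matrix that is holomorphic in the null direction $\theta$, and applies Liouville's theorem. This idea is developed further in \cite{Cek} and underlies \cite{OAI,DD,DDDZ}, which work with a rank three bundle over the null conic.

Our second observation is that the squared frequency can be taken equal to $\tau\kappa$, where $\tau$ is the large parameter. The speeds then enter the transport equation, and the comparison matrix is holomorphic in $(\theta,\kappa)$. As a result, the $2\times2$ block of the elastic transport system, studied for $\kappa=0$ by Eskin and Ralston \cite{ER}, determines all three coefficients in every dimension $n\ge3$.

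\subsection{Overview and main results}
Section \ref{sec:normal} passes from $C^T_K$ to Cauchy data, and Section \ref{sec:cgo} contains the complex geometrical optics. In Section \ref{sec:wave} we determine exactly when two systems \textbf{(W)} have the same normal operator, see Theorem \ref{thm:wave}. Section \ref{sec:lame} does the same for \textbf{(E)} and also treats the DN map in all dimensions, see Theorem \ref{thm:lame}. Finally, Section \ref{sec:collision} replaces the span condition in Yi's collision rigidity theorem by one that two metrics can satisfy in any dimension, see Theorem \ref{thm:collision}.

Objects attached to a second system carry a tilde. The dot product is bilinear, $\top$ denotes the transpose of a matrix or the formal transpose of an operator, and $(\nabla u)_{ij}=\partial_ju_i$.

\section{Normal operator and Cauchy data}\label{sec:normal}

Here $A,\tilde A$ are both of type \textbf{(W)} or both of type \textbf{(E)}. The principal symbol $a(x,\xi)$ is real, symmetric and positive definite. By G\aa rding's inequality and elliptic regularity, $A+\tau^2:H^2\cap H^1_0\to L^2$ has a uniformly bounded inverse $R_\tau$ for large $\tau$, and the same holds for the formal adjoint $A^*$. Let $E_\tau g$ solve $(A+\tau^2)u=0$, $u|_{\pO}=g$. Green's formula reads
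\begin{equation}\label{eq:green}
(Au,v)-(u,A^*v)=(u,a(\nu)\partial_\nu v)_{\pO},\qquad u\in H^2,\ v\in H^2\cap H_0^1 .
\end{equation}

\subsection{Controllability}
We use the extension of Tataru's theorem \cite{Tat} to systems \cite{EINT}. Suppose a smooth vector $w$ solves
\[
\partial_t^2w_j-c_j(x)^2\Delta w_j=\ell_j(x,\partial_x)w,
\]
where the $\ell_j$ are first order and the coefficients are smooth and independent of time. Then $w$ has unique continuation across every smooth hypersurface that is non-characteristic for all the operators $\partial_t^2-c_j^2\Delta$.

\begin{lemma}\label{lem:uc}
Let $T>T_*$. If $v$ is smooth, $\partial_t^2v+A^*v=0$ in $(-T,T)\times\Omega$, and $v=\partial_\nu v=0$ on $(-T,T)\times\pO$, then $v=0$ near $t=0$.
\end{lemma}
\begin{proof}
Extend $v$ by zero outside $\Omega$; the extension is smooth. For \textbf{(W)} the equation has the form above. For \textbf{(E)}, $u=v/\rho$ solves the Lam\'e system. Put $p=\nabla\cdot u$ and $\omega=\nabla u-\nabla u^\top$. Differentiating the equation and using $\Delta u=\nabla p+\nabla\cdot\omega$ shows that $(u,p,\omega)$ solves a system of that form with speeds $c_S,c_P,c_S$. A hypersurface that is timelike for the slowest speed is non-characteristic for all of them. The Holmgren--John deformation of timelike hypersurfaces \cite[Chapter 3]{KKL} therefore gives $v=0$ where $|t|+d(x)<T$.
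\end{proof}

Let $\mathcal F_0$ consist of the $f\in C_0^\infty((0,2T)\times\pO)$ that are odd about $t=T$. For such $f$ we have $u^f(T)\in H^2\cap H^1_0$.

\begin{lemma}\label{lem:dense}
If $T>T_*$ and $\tau$ is large, the functions
\[
(A+\tau^2)u^f(T)=u^{\tau^2f-\partial_t^2f}(T),\qquad f\in\mathcal F_0,
\]
are dense in $L^2(\Omega)$. In particular $W^T$ has dense range.
\end{lemma}
\begin{proof}
For $y\in L^2$ let $v$ solve $\partial_t^2v+A^*v=0$ with zero Dirichlet data, $v(0)=0$ and $\partial_tv(0)=y$. It is odd in $t$. If $y\in C_0^\infty(\Omega)$ and $f\in\mathcal F_0$, then \eqref{eq:green} gives
\[
(u^f(T),y)=-\frac12\int_\R\big(f(T-t),a(\nu)\partial_\nu v(t)\big)_{\pO}\,dt .
\]
Let $\psi$ be an even mollifier in $t$ supported in $(-\epsilon,\epsilon)$, with $\epsilon<T-T_*$, and let $f$ be supported in $\epsilon<t<2T-\epsilon$. Replacing $f$ by $\psi*f$ on the left amounts to replacing $v$ by $v_\psi=\psi*v$ on the right. The resulting identity extends to all $y\in L^2$, and $v_\psi$ is smooth by elliptic regularity.

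Suppose $y$ is orthogonal to the stated functions. Then the odd solution $w=(\tau^2-\partial_t^2)v_\psi=(A^*+\tau^2)v_\psi$ has zero Cauchy data on $\pO$ for $|t|<T-\epsilon$. Lemma \ref{lem:uc} gives $(A^*+\tau^2)\partial_tv_\psi(0)=0$, so $\partial_tv_\psi(0)=0$. Letting $\epsilon\to0$ gives $y=0$.
\end{proof}

\subsection{The intertwining operator}
\begin{proposition}\label{prop:U}
Suppose $T>T_*$ and $C_K^T=\tilde C^T_{\tilde K}$. There is an invertible operator $U$ on $L^2(\Omega)$ with $U^*\tilde KU=K$, $Uu^f=\tilde u^f$ and $UH^2=H^2$, such that for $u\in H^2$
\begin{equation}\label{eq:U}
\tilde AUu=UAu,\qquad Uu=u\ \text{ and }\ \partial_\nu Uu=\sB\,\partial_\nu u+\sS(u|_{\pO})\ \text{ on }\pO .
\end{equation}
Here $\sB=(\tilde a(\nu)\tilde K)^{-1}a(\nu)K$, and $\sS$ is a linear operator on $\pO$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:dense}, $Uu^f(T)=\tilde u^f(T)$ defines a bounded operator with $U^*\tilde KU=K$. Since $Au^f=-u^{\partial_t^2f}$, we have $UAu^f(T)=\tilde A\tilde u^f(T)$. Hence $UR_\tau=\tilde R_\tau U$ on the dense set of Lemma \ref{lem:dense}, and so on $L^2$. Given a smooth $g$, choose $f$ with $f(T)=g$. Applying $U$ to
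\[
E_\tau g=u^f(T)-R_\tau(A+\tau^2)u^f(T)
\]
gives $UE_\tau g=\tilde E_\tau g$, which extends to $g\in H^{3/2}$. Every $u\in H^2$ has the form $E_\tau g+R_\tau h$. Thus $U$ is bounded on $H^2$, intertwines $A$ with $\tilde A$, and preserves boundary values.

It follows that $Uu^f=\tilde u^f$ on time intervals of any length. Lemma \ref{lem:dense}, applied to $\tilde A$ with a long interval, shows that $U$ has dense range. So $U$ is invertible and $UH^2=H^2$.

Fix $v\in H^2\cap H^1_0$. For $u\in H^2$ we have $(Au,Kv)=(\tilde AUu,\tilde KUv)$. By \eqref{eq:green},
\[
(u,A^*Kv)=(Uu,\tilde A^*\tilde KUv)
\]
for $u\in H^2\cap H_0^1$, and by density for all $u\in L^2$. Using \eqref{eq:green} with arbitrary $u\in H^2$ now gives $a(\nu)K\partial_\nu v=\tilde a(\nu)\tilde K\partial_\nu Uv$. Therefore $\partial_\nu Uu-\sB\partial_\nu u$ depends only on $u|_{\pO}$.
\end{proof}

\subsection{Boundary layers}
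Use boundary normal coordinates $(x',x_n)$, with $e_n=-\nu$, and put $x_n=hs$. Take $\sigma>0$ and $g_h=e^{i\phi/h}\chi$, where $\phi,\chi$ are smooth on $\pO$ and $\phi$ is real. Write $\xi'=\nabla\phi$ and $\nabla_0=i\xi'+e_n\partial_s$. On functions of $(x',s)$,
\[
e^{-i\phi/h}(h^2A+\sigma^2)e^{i\phi/h}\sim\cA_0+h\cA_1+\cdots,\qquad\cA_0=a(x',-i\nabla_0)+\sigma^2 .
\]
The ordinary differential operator $\cA_0$ has positive definite symbol, so its Dirichlet problem on $s>0$ is uniquely solvable among exponentially decaying functions. Solving order by order, cutting off in $x_n$, and removing the error with $R_{\sigma/h}$, we obtain
\begin{equation}\label{eq:layer}
E_{\sigma/h}g_h\sim e^{i\phi/h}\sum_{j\ge0}h^ju_j(x',x_n/h),\qquad u_0=e^{-s\sN}\chi ,
\end{equation}
for a matrix $\sN(x',\xi',\sigma)$. The expansion may be differentiated. By \eqref{eq:U},
\begin{equation}\label{eq:S}
\sS g_h=\partial_\nu\tilde E_{\sigma/h}g_h-\sB\,\partial_\nu E_{\sigma/h}g_h ,
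\end{equation}
and the left side does not depend on $\sigma$.

\begin{lemma}\label{lem:boundary}
In Proposition \ref{prop:U} the speeds agree on $\pO$, $\sB=I$, and $\sS$ is multiplication by a smooth matrix. For every $\xi'$ and $\sigma$ we have $\sS\chi=-\partial_sw|_{s=0}$, where $w=\tilde u_1-u_1$ is the decaying solution of
\begin{equation}\label{eq:w}
\cA_0w=(\cA_1-\tilde\cA_1)u_0,\qquad w|_{s=0}=0 .
\end{equation}
\end{lemma}
\begin{proof}
The leading term of \eqref{eq:S} shows that $\tilde\sN-\sB\sN$ is independent of $\sigma$. At $\xi'=0$ we have $\sN=\sigma a(\nu)^{-1/2}$, so $\sB=\tilde a(\nu)^{-1/2}a(\nu)^{1/2}$. Thus
\begin{equation}\label{eq:N}
\tilde a(\nu)^{1/2}\tilde\sN-a(\nu)^{1/2}\sN\quad\text{is independent of }\sigma .
\end{equation}
Now let $\xi'=e_1$ be a unit tangent vector. For \textbf{(W)}, $a(\nu)^{1/2}\sN$ is diagonal with entries $(\sigma^2+c_j^2)^{1/2}$. Letting $\sigma\to\infty$ shows that \eqref{eq:N} vanishes, so $\tilde c_j=c_j$.

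For \textbf{(E)}, put $\beta_\bullet=(1+\sigma^2c_\bullet^{-2})^{1/2}$ for $\bullet=P,S$. The functions
\begin{equation}\label{eq:PS}
(ie_1-\beta_Pe_n)e^{-\beta_Ps},\qquad(\beta_Se_1+ie_n)e^{-\beta_Ss}
\end{equation}
solve $\cA_0u=0$. They give
\[
\sN_{11}=\frac{\beta_P(\beta_S^2-1)}{\beta_P\beta_S-1},\qquad\sN_{nn}=\frac{\beta_S(\beta_P^2-1)}{\beta_P\beta_S-1}.
\]
Both $c_S\sN_{11}$ and $c_P\sN_{nn}$ equal $\sigma+O(\sigma^{-1})$ as $\sigma\to\infty$. By \eqref{eq:N}, they are therefore the same for the two systems. As $\sigma\to0$, this pair tends to $2(c_S^{-1},c_P^{-1})/(c_S^{-2}+c_P^{-2})$, which determines $c_S$ and $c_P$.

In both cases $\tilde a=a$ on $\pO$, so $\sB=I$, $\tilde\cA_0=\cA_0$ and $\tilde u_0=u_0$. The next order gives \eqref{eq:w} and $e^{-i\phi/h}\sS g_h\to-\partial_sw|_{s=0}$. The terms of $\cA_1$ that differentiate in $x'$ depend only on $a|_{\pO}$, so they cancel in \eqref{eq:w}. Hence $w$ depends pointwise on $\chi$. Taking $\phi=0$ shows that $\sS$ is a multiplication operator, and the formula for all $\xi'$ follows.
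\end{proof}

\section{Complex geometrical optics at growing frequency}\label{sec:cgo}

Extend all coefficients smoothly to $\R^n$; the extensions of the two systems need not agree. Let
\[
\cQ=\{\theta\in\C^n\setminus0:\theta\cdot\theta=0\},\qquad D=\theta\cdot\nabla .
\]
The cone $\cQ$ spans $\C^n$. Consider $\cP=\Delta+B\cdot\nabla+Q$ and $M$, with square matrix coefficients. For $(\theta,\kappa)\in\cQ\times\C$,
\begin{equation}\label{eq:conj}
e^{-\tau\theta\cdot x}(\cP-\tau\kappa M)e^{\tau\theta\cdot x}=\cP+\tau(2D+\bb),\qquad\bb(\theta,\kappa)=\theta\cdot B-\kappa M .
\end{equation}
We write $u\simeq e^{\tau\theta\cdot x}y$ if $u=e^{\tau\theta\cdot x}(y+r)$ and $\|\partial^\alpha r\|_{L^2(\Omega)}=O(\tau^{|\alpha|-1})$ for all $\alpha$ as $\tau\to+\infty$.

\subsection{Exponential solutions}
\begin{lemma}\label{lem:cgo}
If $y$ is smooth and $(2D+\bb)y=0$ near $\cO$, then $(\cP-\tau\kappa M)u=0$ has smooth solutions $u\simeq e^{\tau\theta\cdot x}y$. Likewise, if $(2D+\bb)^\top v=0$ near $\cO$, the transposed equation has smooth solutions $\simeq e^{-\tau\theta\cdot x}v$.
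\end{lemma}
\begin{proof}
We use a convexified weight as in \cite{DKSU}. Normalize $\operatorname{Re}\theta=e_1$, and put $\varphi=\tau x_1+sx_1^2/2$ and $\Delta_\varphi=e^\varphi\Delta e^{-\varphi}$. The symmetric and antisymmetric parts of $\Delta_\varphi$ are $\Delta+\varphi'^2$ and $-2\varphi'\partial_1-s$. Their commutator is $4s(\varphi'^2-\partial_1^2)$. So, for test functions $g$ in a fixed ball,
\[
\|\Delta_\varphi g\|^2\ge4s\|\varphi'g\|^2,\qquad\|\nabla g\|^2\le\|\varphi'g\|^2+\|\Delta_\varphi g\|\,\|g\| .
\]
Hence $\tau\|g\|+\|\nabla g\|\le Cs^{-1/2}\|\Delta_\varphi g\|$ for $\tau\ge\tau(s)$. For a large fixed $s$ this absorbs the lower order terms, including $\tau\kappa M$, and gives
\[
\tau\|g\|\le C\|e^{\tau x_1}(\cP-\tau\kappa M)^\top e^{-\tau x_1}g\| .
\]
By duality, $(\cP+\tau(2D+\bb))r=-\cP y$ has a solution near $\cO$ with $\|r\|=O(\tau^{-1})$. Interior elliptic estimates bound its derivatives. The second assertion is the first one for the transposed operator and $-\theta$.
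\end{proof}

Suppose $u\simeq e^{\tau\theta\cdot x}y$ solves $(\cP-\tau\kappa M)u=0$ and has the same Cauchy data as a solution $\tilde u$ of $(\tilde\cP-\tau\kappa\tilde M)\tilde u=0$. Pair $(\tilde\cP-\tau\kappa\tilde M)(u-\tilde u)$ with a solution $\simeq e^{-\tau\theta\cdot x}\tilde v$ of the transposed second equation. The result is zero by Green's formula. Dividing by $\tau$ and letting $\tau\to\infty$ gives
\begin{equation}\label{eq:orth}
\int_\Omega\tilde v\cdot(\tilde\bb-\bb)y\,dx=0\qquad\text{whenever }(2D+\tilde\bb)^\top\tilde v=0\text{ near }\cO .
\end{equation}
If $\tilde B=B$ and $\tilde M=M$, we need not divide by $\tau$, and we get $\int_\Omega\tilde v\cdot(\tilde Q-Q)y\,dx=0$.

\subsection{Transport equations}
Put $\zeta=\theta\cdot x/|\operatorname{Re}\theta|$ and complete it to orthonormal coordinates $(\zeta,x'')\in\C\times\R^{n-2}$, locally smoothly in $\theta$. Then $D=2|\operatorname{Re}\theta|\,\partial_{\bar\zeta}$.

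\begin{lemma}\label{lem:transport}
Let $b(x,\theta,\kappa)$ be a smooth square matrix.
\begin{enumerate}
\item If $g\in L^2(\R^n)$ is vector valued with compact support, $Dg\in L^2$, and $|Dg|\le C|g|$, then $g=0$.
\item Locally in $(x'',\theta,\kappa)$ and on any given disc in $\zeta$, there is a smooth invertible matrix $Y$ with $(2D+b)Y=0$.
\item For smooth $\psi$, the equation $(2D+b)\phi=\psi$ has a solution near $\cO$ that is smooth in $x$ and, locally, in $(\theta,\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $D_s=e^{s|x|^2}De^{-s|x|^2}$ satisfies $[D_s^*,D_s]=4s|\theta|^2$. Hence $4s|\theta|^2\|e^{s|x|^2}g\|^2\le\|e^{s|x|^2}Dg\|^2$, and a large $s$ gives (1).

For one value of $(x'',\theta,\kappa)$, the operator $2D+b$ defines a holomorphic vector bundle on a larger disc \cite{KM}. This bundle is trivial \cite[Theorem 30.4]{For}, which gives $Y$ for that value. After conjugation by this $Y$, the coefficient is small for nearby values. A Neumann series with the Cauchy transform in $\zeta$, followed by interior regularity, gives (2).

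For (3), substitute $\phi=Y\phi_1$, solve for $\phi_1$ with a cutoff and the Cauchy transform, and patch with a partition of unity in $x''$, which commutes with $D$.
\end{proof}

\subsection{A Liouville lemma}
The next lemma is Eskin's argument \cite{Esk} with the additional variable $\kappa$. We prove holomorphy by duality, so that the coefficients need not match at $\pO$.

\begin{lemma}\label{lem:liouville}
Let $n\ge3$, and let $b,\tilde b,F$ be square matrices, smooth in $x$ and polynomial in $(\theta,\kappa)$. Suppose that for all $(\theta,\kappa)\in\cQ\times\C$ we have $\int_\Omega\tilde v\cdot Fy\,dx=0$ whenever $y,\tilde v$ are smooth and $(2D+b)y=0$, $(2D+\tilde b)^\top\tilde v=0$ near $\cO$. Then there is a unique matrix $H(\theta,\kappa)\in L^2(\R^n)$, supported in $\cO$, with
\begin{equation}\label{eq:H}
2DH+\tilde bH-Hb=1_\Omega F\quad\text{in }\R^n .
\end{equation}
Suppose an entry of $H$ is complex homogeneous of degree $j$ in $(\theta,\kappa)$. If $j=-1$, it vanishes. If $j=0$, it is independent of $(\theta,\kappa)$. If $j=1$, it equals $H_0(x,\theta)+\kappa H_1(x)$.
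\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:transport}(1). It also holds locally in $x''$, so it suffices to construct $H$ locally in $x''$. Take $Y,\tilde Y$ from Lemma \ref{lem:transport}(2). Let $Z$ be the Cauchy transform solution of $2DZ=1_\Omega\tilde Y^{-1}FY$. The columns of $Y$ and the rows of $\tilde Y^{-1}$ solve the two equations in the hypothesis. If $(\zeta_0,x_0'')\notin\cO$ and $\chi$ is supported near $x''_0$, then $\chi(x'')/(\zeta-\zeta_0)$ is smooth near $\cO$ and is annihilated by $D$. The hypothesis thus gives $\int\chi(x'')Z(\zeta_0,x'')\,dx''=0$. So $Z=0$ outside $\cO$, and $H=\tilde YZY^{-1}$ solves \eqref{eq:H}.

Write \eqref{eq:H} as $\mathcal EH=1_\Omega F$. Given a matrix test function $\psi$, solve $\mathcal E^\top\phi=\psi$ near $\cO$ by Lemma \ref{lem:transport}(3). Then $\int H:\psi=\int_\Omega F:\phi$, which is smooth in $(\theta,\kappa)$. Let $\bar\delta$ be an antiholomorphic derivative on the complex manifold $\cQ\times\C$, taken at fixed $x$. Since $\mathcal E$ and $F$ are holomorphic in the parameters, $\mathcal E^\top\bar\delta\phi=0$ and
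\[
\bar\delta\int H:\psi=\int_\Omega F:\bar\delta\phi=\int H:\mathcal E^\top\bar\delta\phi=0 .
\]
So $H$ is weakly holomorphic. In the Taylor series in $\kappa$ of an entry of degree $j$, the coefficient of $\kappa^l$ is holomorphic on $\cQ$ of degree $j-l$. For $n\ge3$ the projective quadric $\cQ/\C^*$ is compact and connected, so a holomorphic function of degree $0$ is constant. One of degree $-q<0$ vanishes, because its product with $\theta_1^q$ is constant and has a zero. This proves the last assertions.
\end{proof}

\subsection{First order systems in the plane}
For $n=2$ we use the following theorem in place of Lemma \ref{lem:liouville}. It is the proposition on first order systems in the introduction of \cite{AGTU}, written for a planar domain with the two block rows interchanged.

\begin{theorem}[\cite{AGTU}]\label{thm:AGTU}
Let $n=2$, and let $\mathcal D,\tilde{\mathcal D}$ each be $\diag(\bar\partial I_l,\partial I_l)$ plus a smooth $2l\times2l$ matrix. If their null solutions in $H^1(\Omega)$ have the same set of boundary values, then there are invertible $l\times l$ matrices $F,G\in C^1(\cO)$, equal to $I$ on $\pO$, with
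\[
\tilde{\mathcal D}\diag(F,G)=\diag(F,G)\,\mathcal D .
\]
\end{theorem}

The set of boundary values is the range of a Calder\'on projector \cite{See}, so it suffices to compare solutions that are smooth on $\cO$. By Lemma \ref{lem:transport}(1), $F$ and $G$ are determined by the diagonal blocks of $\mathcal D$ and $\tilde{\mathcal D}$.

\section{The inverse problem for multi-velocity wave systems}\label{sec:wave}

\begin{theorem}\label{thm:wave}
Let $n\ge2$, let $A,\tilde A$ be of type \textbf{(W)} with the same $k\ge1$, and let $K,\tilde K$ be weights. Suppose $T>T_*$, the filling time of $A$. Then $C^T_K=\tilde C^T_{\tilde K}$ if and only if there is a smooth invertible matrix $G$ on $\cO$ with
\[
G|_{\pO}=I,\qquad\tilde A=GAG^{-1},\qquad K=G^*\tilde KG .
\]
In that case $\tilde c_j=c_j$ for every $j$. In particular, $C^T_I$ determines all the speeds.
\end{theorem}

\begin{remark}
The threshold cannot be lowered, for any $n$, $k$ and speeds. Take $A^\alpha=V=0$ and $T<T_*$. By finite speed of propagation, decreasing $c_k$ on a small ball in $\{d>T\}$ changes no state $u^f(T)$.
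\end{remark}

\begin{proof}
If $G$ exists, then $\tilde u^f=Gu^f$ and the normal operators agree. Also $\diag(\tilde c_j^2)=G\diag(c_j^2)G^{-1}$, so the ordered speeds agree.

Conversely, let $U$ be as in Proposition \ref{prop:U}. Put $M=\diag(c_j^{-2})$ and $\cP=-MA=\Delta+B\cdot\nabla+Q$. For every $z\in\C$, the operator $U$ maps the solutions of $(\cP-zM)u=0$ onto those of $(\tilde\cP-z\tilde M)\tilde u=0$. It preserves smoothness of these solutions, by elliptic regularity.

\emph{Step 1: the boundary.} After multiplication by $M$, equation \eqref{eq:w} reads
\[
(\sN^2-\partial_s^2)w=\big((\tilde B-B)\cdot\nabla_0-\sigma^2s\,\partial_n(\tilde M-M)\big)u_0,
\]
where $\sN^2=|\xi'|^2+\sigma^2M$. The derivative $\partial_sw(0)$ is the integral over $s>0$ of $e^{-s\sN}$ times the right side. Letting $\sigma\to0$ with $|\xi'|=1$ gives $2\sS=-(\tilde B-B)\cdot(\nu+i\xi')$. Using $\pm\xi'$, we find $\tilde B-B=-2\nu\sS$ on $\pO$.

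Choose a smooth invertible $G_0$ with $G_0=I$ and $\partial_\nu G_0=\sS$ on $\pO$. Replace $\tilde\cP,\tilde M$ by $G_0^{-1}\tilde\cP G_0$, $G_0^{-1}\tilde MG_0$. Now $\tilde B=B$ on $\pO$, and by \eqref{eq:U} the two equations have the same Cauchy data for every $z$. We claim that
\begin{equation}\label{eq:gauge}
\tilde\cP G=G\cP,\qquad\tilde MG=GM
\end{equation}
for a smooth invertible $G$ with $G|_{\pO}=I$.

\emph{Step 2: $n\ge3$.} By \eqref{eq:orth}, Lemma \ref{lem:liouville} applies to $\bb,\tilde\bb$ and $F=\bb-\tilde\bb$. By uniqueness $H$ is homogeneous of degree $0$, hence independent of $(\theta,\kappa)$. Since $\cQ$ spans $\C^n$, \eqref{eq:H} shows that $H\in H^1_0(\Omega)$ and that $G=I+H$ satisfies
\[
2\nabla G+\tilde BG-GB=0,\qquad\tilde MG=GM\qquad\text{in }\Omega .
\]
The first equation makes $G$ smooth on $\cO$, with $G=I$ and $\nabla G=0$ on $\pO$. It also gives a linear homogeneous equation for $\det G$ along every curve, so $G$ is invertible.

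Conjugating by $G$ preserves the Cauchy data and reduces us to $\tilde B=B$, $\tilde M=M$. Apply Lemma \ref{lem:liouville} again, with $F=\tilde Q-Q$. This time $H$ has degree $-1$. So $H=0$ and $\tilde Q=Q$, which proves \eqref{eq:gauge}.

\emph{Step 3: $n=2$.} Write $\cP=4(\bar\partial+\alpha)(\partial+\beta)+q$. The equation $(\cP-zM)u=0$ is equivalent to
\[
(\bar\partial+\alpha)v+\tfrac14(q-zM)u=0,\qquad(\partial+\beta)u-v=0 .
\]
Since $\tilde\beta=\beta$ on $\pO$, the pairs $(v,u)$ have the same boundary values for the two systems. Theorem \ref{thm:AGTU} gives $F,G$, independent of $z$. The off-diagonal block $-I$ forces $F=G$. Then both $\partial G$ and $\bar\partial G$ are smooth linear functions of $G$, so $G$ is smooth, and \eqref{eq:gauge} follows.

Finally, undo the conjugation by $G_0$ and rename $G_0G$ as $G$. Then \eqref{eq:gauge} gives $\tilde AG=GA$. Hence $\tilde u^f=Gu^f$, so $U=G$ by Lemma \ref{lem:dense}, and $K=G^*\tilde KG$.
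\end{proof}

\section{Application to the Lam\'e system}\label{sec:lame}

The DN map $\Lambda^{2T}$ sends $f$ to the traction of $u^f$ on $(0,2T)\times\pO$.

\begin{theorem}\label{thm:lame}
Let $n\ge2$, let $A,\tilde A$ be of type \textbf{(E)}, and suppose $T>T_*$, the filling time of $A$.
\begin{enumerate}
\item For any weight $K$, we have $C^T_K=\tilde C^T_K$ if and only if $(\tilde\lambda,\tilde\mu,\tilde\rho)$ is a constant multiple of $(\lambda,\mu,\rho)$. In particular, $C_I^T$ determines both $c_P$ and $c_S$.
\item If $\Lambda^{2T}=\tilde\Lambda^{2T}$, then $(\tilde\lambda,\tilde\mu,\tilde\rho)=(\lambda,\mu,\rho)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=3$, strongly convex parameters and $T>\max(T_*,\tilde T_*)$, part (2) is due to \cite{DDDZ}, with finitely smooth coefficients. Our proof does not use that result or the static ones. Uniqueness fails when $T$ is less than the filling time of the pressure waves, by finite speed of propagation. We do not settle the range between the two filling times.
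\end{remark}

A constant factor does not change $A$, which gives one implication in (1). In case (2), the function $(\rho u^f(t),u^g(s))$ solves a one-dimensional wave equation in $(t,s)$ whose source is determined by the DN map. This is the Blagoveshchenskii identity \cite{BL}, and it gives $C^T_\rho=\tilde C^T_{\tilde\rho}$. So Proposition \ref{prop:U} and Lemma \ref{lem:boundary} apply in both cases.

\subsection{Boundary determination}
\begin{lemma}\label{lem:lameboundary}
In both cases $\sS=0$, and the quantities $c_P,c_S,\nabla c_P,\nabla c_S,\nabla\log\rho$ agree on $\pO$ for the two systems. In case (2), also $\tilde\rho=\rho$ on $\pO$.
\end{lemma}
\begin{proof}
Put $\sC F=(c_P^2-2c_S^2)(\operatorname{tr}F)I+c_S^2(F+F^\top)$, so that
\begin{equation}\label{eq:A}
-Au=\nabla\cdot(\sC\nabla u)+(\sC\nabla u)\nabla\log\rho .
\end{equation}
We know that $\tilde\sC=\sC$ on $\pO$. Let $\dot\sC=\partial_n(\tilde\sC-\sC)$ and $X=\nabla\log(\tilde\rho/\rho)$ there. Equation \eqref{eq:w} becomes
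\begin{equation}\label{eq:wE}
\cA_0w=\nabla_0\cdot(s\,\dot\sC\nabla_0u_0)+(\sC\nabla_0u_0)X .
\end{equation}
Take $\xi'=e_1$, and let $u_0=\mathbf e\,e^{-\beta s}$ be one of the solutions \eqref{eq:PS}. Put $\xi=ie_1-\beta e_n$. Pairing \eqref{eq:wE} with $\bar u_0$ and integrating by parts gives
\[
a(\nu)\sS\mathbf e\cdot\bar{\mathbf e}=\frac{\dot\sC(\mathbf e\otimes\xi):\overline{\mathbf e\otimes\xi}}{4\beta^2}-\frac{\sC(\mathbf e\otimes\xi)X\cdot\bar{\mathbf e}}{2\beta}.
\]
This holds for all $\beta>1$. The left side and both numerators are polynomials in $\beta$, so the negative powers of $\beta$ on the right must vanish. At $\beta=0$ the first numerator is $\partial_n(\tilde c_P^2-c_P^2)$ for the first solution and $\partial_n(\tilde c_S^2-c_S^2)$ for the second. Hence $\dot\sC=0$. For the second solution, the second numerator at $\beta=0$ is $ic_S^2X\cdot e_1$. Hence $X=X_ne_n$.

Now take $\phi=0$. Then \eqref{eq:wE} reads $\cA_0w=X_na(\nu)\partial_su_0$, so $w=-\frac12X_nsu_0$ and $\sS=\frac12X_nI$.

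In case (1), $U$ preserves the $K$-norm. By \eqref{eq:layer} with $\sigma=1$,
\begin{align*}
0&=\|K^{1/2}\tilde E_{1/h}\chi\|^2-\|K^{1/2}E_{1/h}\chi\|^2\\
&=-h^2\int_{\pO}\int_0^\infty X_n\,s\,Ku_0\cdot\bar u_0\,ds\,dS+O(h^3).
\end{align*}
Since $\chi$ is arbitrary, $X_n=0$.

In case (2), $\sB=I$ means that $\tilde\rho=\rho$ on $\pO$. The tractions of $\tilde u^f$ and $u^f$ then differ by $\rho\,a(\nu)\sS f$. So $\sS=0$ and $X_n=0$.
\end{proof}

Let $z\in\C$, let $u$ be a smooth solution of $(A+z)u=0$, and put $\tilde u=Uu$. Then $\tilde u$ is smooth and has the same Cauchy data as $u$. By \eqref{eq:A} and Lemma \ref{lem:lameboundary}, $(\tilde A+z)(\tilde u-u)=(A-\tilde A)u$ vanishes on $\pO$. Consequently
\begin{equation}\label{eq:third}
\tilde u-u\text{ and its derivatives of order at most two vanish on }\pO .
\end{equation}

\subsection{Reduction to a $2\times2$ transport system}
We use the reduction of \cite{AITY,ER}. Put
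\[
\gamma=\frac{\lambda+2\mu}{\mu}>1,\qquad\eta=\mu(1-\gamma^{-1}),\qquad m=\frac{\rho}{\mu^2},
\]
so that $\eta m=c_S^{-2}-c_P^{-2}$. Define $Ju=(u,\nabla\cdot u)$ and $\mathcal RF=(\mu^{-1}F,\ \mu\gamma^{-1}\nabla\cdot(\mu^{-2}F))$. With $p=\nabla\cdot u$, we have
\begin{align*}
Lu&=\mu\Delta u+(\lambda+\mu)\nabla p+p\nabla\lambda+(\nabla u+\nabla u^\top)\nabla\mu,\\
\nabla\cdot Lu&=(\lambda+2\mu)\Delta p+2\nabla(\lambda+\mu)\cdot\nabla p+p\Delta\lambda+2\nabla\mu\cdot\Delta u+2\nabla^2\mu:\nabla u .
\end{align*}
It follows that
\begin{equation}\label{eq:factor}
\mathcal R(L-z\rho)=(\cP-zM)J,\qquad(L-z\rho)\mathcal R^\top=J^\top(\cP-zM)^\top,
\end{equation}
the second identity being the transpose of the first. Here, for a smooth function $q_0$,
\begin{align*}
\cP\binom up&=\binom{\Delta u+(\gamma-1)\nabla p+(\nabla u+\nabla u^\top)\nabla\log\mu+\mu^{-1}p\nabla\lambda}{\Delta p+2\nabla\log\gamma\cdot\nabla p-2\mu\gamma^{-1}\nabla^2(\mu^{-1}):\nabla u+q_0p},\\
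M\binom up&=\binom{c_S^{-2}u}{c_P^{-2}p+\mu\gamma^{-1}\nabla m\cdot u}.
\end{align*}
The matrix $\bb$ in \eqref{eq:conj} preserves the subspace $\C\theta\oplus\C$ of $\C^{n+1}$. Indeed, with $\iota y=(\mu^{-1}y_1\theta,\gamma^{-1}y_2)$, substitution gives $(2D+\bb)\iota=\iota(2D+b)$, where
\begin{equation}\label{eq:b}
b(\theta,\kappa)=\begin{pmatrix}-\kappa c_S^{-2}&\eta\\-2D^2(\mu^{-1})-\kappa Dm&-\kappa c_P^{-2}\end{pmatrix}.
\end{equation}

Every solution of $(2D+b)^\top v=0$ near $\cO$ \emph{lifts} to a solution of $(2D+\bb)^\top V_0=0$ with $\iota^\top V_0=v$. To see this, take any smooth lift. Its error lies in the annihilator of $\C\theta\oplus\C$. This is a constant subspace preserved by $\bb^\top$, so Lemma \ref{lem:transport}(3) removes the error within it.

\begin{lemma}\label{lem:physical}
If $y$ is smooth and $(2D+b)y=0$ near $\cO$, then $(A+\tau\kappa)u=0$ has smooth solutions with $Ju\simeq e^{\tau\theta\cdot x}\iota y$.
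\end{lemma}
\begin{proof}
Put $v=(y_2-\kappa my_1,-y_1)$. Using $\eta m=c_S^{-2}-c_P^{-2}$, one checks that $(2D+b(\theta,-\kappa))^\top v=0$. Lift $v$ to $V_0$, whose last component is then $-\gamma y_1$. Lemma \ref{lem:cgo}, applied with $-\theta$, gives solutions $V=(V',f)\simeq e^{\tau\theta\cdot x}V_0$ of $(\cP-\tau\kappa M)^\top V=0$. By \eqref{eq:factor},
\[
u=\tau^{-1}\mathcal R^\top V=\tau^{-1}\big(\mu^{-1}V'-\mu^{-2}\nabla(\mu\gamma^{-1}f)\big)
\]
solves the Lam\'e equation, and $u\simeq e^{\tau\theta\cdot x}\mu^{-1}y_1\theta$.

The only second order term in $\nabla\cdot u$ is a multiple of $\tau^{-1}\Delta f$. The equation for $V$ expresses it through $\tau^{-1}\nabla V$ and $V$. Hence $\nabla\cdot u\simeq e^{\tau\theta\cdot x}\gamma^{-1}\hat y_2$ for some smooth $\hat y_2$. Apply \eqref{eq:conj} to $(\cP-\tau\kappa M)Ju=0$, divide by $\tau$, and take the limit in distributions. This shows that $(y_1,\hat y_2)$ is annihilated by $2D+b$ in $\Omega$. Since $\eta\ne0$, the first row gives $\hat y_2=y_2$.
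\end{proof}

\subsection{Proof of Theorem \ref{thm:lame} for $n\ge3$}
By \eqref{eq:third}, $Ju$ and $J\tilde u$ have the same Cauchy data. So \eqref{eq:orth} holds with the amplitudes $\iota y$ of Lemma \ref{lem:physical}, and with the lifts of all solutions of $(2D+\tilde b)^\top\tilde v=0$.

Let $b'$ be the matrix of $\bb$ on $\C\theta\oplus\C$ in the basis $(\theta,0),(0,1)$, which is common to both systems. Then $2D+b'=\Gamma^{-1}(2D+b)\Gamma$ with $\Gamma=\diag(\mu,\gamma)$. Lemma \ref{lem:liouville} thus applies to $b',\tilde b'$ and $F=b'-\tilde b'$.

With $\Sigma=\diag(1,t)$ we have $b'(t\theta,t\kappa)=t\Sigma b'(\theta,\kappa)\Sigma^{-1}$. By uniqueness, $H(t\theta,t\kappa)=\Sigma H(\theta,\kappa)\Sigma^{-1}$. So $H_{12}$ has degree $-1$, the diagonal entries have degree $0$, and $H_{21}$ has degree $1$. Therefore
\[
G:=\tilde\Gamma(I+H)\Gamma^{-1}=\begin{pmatrix}g_1(x)&0\\g_0(x,\theta)+\kappa g_3(x)&g_2(x)\end{pmatrix},
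\]
and $2DG+\tilde bG=Gb$ in $\Omega$. As $\cQ$ spans $\C^n$, \eqref{eq:H} gives $H_{11},H_{22}\in H^1_0(\Omega)$. Thus $g_1,g_2\in H^1(\Omega)$, with boundary values $\tilde\mu/\mu$ and $1$.

We compare powers of $\kappa$ in this equation, using \eqref{eq:b}. The entry $(1,2)$ and the constant terms on the diagonal give
\begin{equation}\label{eq:g1}
\tilde\eta g_2=\eta g_1,\qquad2Dg_1=-\tilde\eta g_0,\qquad2Dg_2=\eta g_0 .
\end{equation}
The linear terms on the diagonal and the quadratic term of the entry $(2,1)$ give
\begin{equation}\label{eq:g2}
\tilde\eta g_3=(\tilde c_S^{-2}-c_S^{-2})g_1,\quad\eta g_3=(c_P^{-2}-\tilde c_P^{-2})g_2,\quad(\tilde c_P^{-2}-c_S^{-2})g_3=0 .
\end{equation}
The constant term of the entry $(2,1)$ gives
\begin{equation}\label{eq:g3}
Dg_0=g_1D^2(\tilde\mu^{-1})-g_2D^2(\mu^{-1}).
\end{equation}

By \eqref{eq:g1}, $D(g_1g_2)=0$ for all $\theta$. So $g_1g_2$ is a constant, which equals $\tilde\mu/\mu$ on $\pO$. Multiplying the second triple by a positive constant, we may assume $g_1g_2=1$. In case (2) no multiplication is needed. Then $g_2^2=\eta/\tilde\eta$. An $H^1$ function with values $\pm1$ on a connected set is constant, so $g_2=(\eta/\tilde\eta)^{1/2}$. All the $g_j$ are now smooth on $\cO$.

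The set where $\tilde c_P=c_P$ and $\tilde c_S=c_S$ is closed in $\cO$ and contains $\pO$. Near any of its points $\tilde c_P\ne c_S$, so \eqref{eq:g2} gives $g_3=0$ and then equality of both speeds. The set is therefore open, and the speeds agree everywhere.

It follows that $\tilde\gamma=\gamma$ and $g:=g_2=(\mu/\tilde\mu)^{1/2}=(\rho/\tilde\rho)^{1/2}$. Substitute $g_0=2\eta^{-1}Dg$, $g_1=g^{-1}$ and $\tilde\mu^{-1}=g^2\mu^{-1}$ into \eqref{eq:g3}. Since $\eta^{-1}-\mu^{-1}=(\lambda+\mu)^{-1}$, we get
\[
\frac{D^2g}{\lambda+\mu}=\Big(\frac{Dg}{\mu g}+2D(\mu^{-1})-D(\eta^{-1})\Big)Dg .
\]
By Lemma \ref{lem:lameboundary}, $Dg=0$ on $\pO$. Lemma \ref{lem:transport}(1), applied to the zero extension of $Dg$, gives $Dg=0$ for every $\theta$. Hence $g\equiv1$, and the two triples coincide. \qed

\subsection{Proof of Theorem \ref{thm:lame} for $n=2$}
Let $p=\nabla\cdot u$, $\omega=\partial_1u_2-\partial_2u_1$, $q=(\lambda+2\mu)p+2\nabla\mu\cdot u$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Then
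\[
Lu=\nabla q+\nabla^\perp(\mu\omega)-2(\nabla^2\mu)u-2p\nabla\mu .
\]
Put $u^\pm=u_1\pm iu_2$ and $\psi^\pm=\rho^{-1}(q\pm i\mu\omega)$. Both $p$ and $\omega$ are pointwise linear combinations of these four functions. The equation $(A+z)u=0$ is therefore equivalent to the first order system
\begin{align*}
2\bar\partial u^-&=p-i\omega,&2\bar\partial\psi^+&=zu^++\cdots,\\
2\partial u^+&=p+i\omega,&2\partial\psi^-&=zu^-+\cdots,
\end{align*}
where the dots are linear in the four unknowns, with smooth coefficients independent of $z$. By Lemma \ref{lem:lameboundary}, $u$ and $Uu$ give the same boundary values of these unknowns.

Theorem \ref{thm:AGTU} yields $F$ acting on $(u^-,\psi^+)$ and $G$ acting on $(u^+,\psi^-)$. Neither depends on $z$, because the diagonal blocks do not. The coefficient of $z$ in the upper off-diagonal block gives
\[
\begin{pmatrix}0&0\\1&0\end{pmatrix}G=F\begin{pmatrix}0&0\\1&0\end{pmatrix},
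\]
so $F_{12}=G_{12}=0$. Thus, for every $z$, the map $(u^+,u^-)\mapsto(G_{11}u^+,F_{11}u^-)$ sends solutions of the first system to solutions of the second with the same Dirichlet data.

Constant vectors solve both systems for $z=0$, and the static Dirichlet problem is uniquely solvable by Korn's inequality. Hence $F_{11}=G_{11}=1$, and $\tilde E_\tau=E_\tau$ for all large $\tau$. Taking Laplace transforms in time gives $\tilde u^f=u^f$. So $U=I$ and $\tilde A=A$. By \eqref{eq:A}, the speeds and $\nabla\log\rho$ agree, so the triples are proportional. In case (2) the factor is $1$, by Lemma \ref{lem:lameboundary}. \qed

\section{Directional collision rigidity}\label{sec:collision}

We end with the geometric problem posed in \cite[Problem 4.2]{Yi}. In this section $\Omega$ is a compact manifold with boundary, of dimension $n\ge2$, and all metrics are non-trapping with strictly convex boundary.

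Let $\varphi_j(x,\xi,\ell)$ be the covector reached from an inward pointing boundary covector $(x,\xi)$ by following the geodesic flow of $g_j$ for length $\ell$, where $\ell$ is positive and less than the exit length. The map $\varphi_j$ is a diffeomorphism onto $T^*\Omega^\circ\setminus0$. The \emph{directional collision relation} $R_{ij}$ is the graph of $\varphi_j^{-1}\circ\varphi_i$.

\begin{theorem}\label{thm:collision}
Let $k\ge2$, and let $(g_1,\dots,g_k)$ and $(\tilde g_1,\dots,\tilde g_k)$ be two families, each consisting of mutually conformal metrics, with $\tilde g_j=g_j$ at boundary points. Suppose that at each point of a dense set some ratio $g_i/g_j$ has nonzero differential. If $R_{ij}=\tilde R_{ij}$ for all $i\ne j$, there is a diffeomorphism $X$ fixing the boundary with $X^*\tilde g_j=g_j$ for every $j$.
\end{theorem}

\begin{remark}
In \cite[Theorem 4.4]{Yi} the metrics are conformally Euclidean and the gradients of the ratios span at least $n-1$ dimensions, which excludes $k=2$ when $n\ge3$. Theorem \ref{thm:collision} does not cover non-conformal pairs, or ratios that are all constant on an open set. For a constant ratio, the relation records only the exit lengths of one metric.
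\end{remark}

\begin{proof}
As in \cite{Yi}, the map $\Phi=\tilde\varphi_j\circ\varphi_j^{-1}$ is independent of $j$. It is a positively homogeneous diffeomorphism of $T^*\Omega^\circ\setminus0$. Write $\Phi=(X,\Xi)$. Let $H_j=|\xi|_{g_j}$, and let $\alpha$ be the canonical one-form. The flow of $H_j$ preserves $H_j$ and $\alpha$. So $\varphi_j^*\alpha=\xi\cdot dx+H_j\,d\ell$, where the right side involves only the initial boundary covector and $\ell$. Hence $\Phi^*\alpha=\alpha$ and $\tilde H_j\circ\Phi=H_j$.

The ratios $f=H_i/H_j$ and $\tilde f=\tilde H_i/\tilde H_j$ are functions on the base, and $\tilde f\circ\Phi=f$. Since $\Phi$ is symplectic, it maps the Hamiltonian field of $f$ to that of $\tilde f$. Both fields are vertical. So $X$ is constant on every line $s\mapsto(x,\xi+s\,df(x))$ that misses the zero section. If $df(x)\ne0$ and $\xi\notin\R\,df(x)$, homogeneity gives
\[
X(x,\xi)=X\big(x,s^{-1}\xi+df(x)\big)\longrightarrow X(x,df(x))\qquad(s\to+\infty).
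\]
By continuity $X$ is constant on the fiber over $x$, and by density on every fiber.

Now $\Phi^*\alpha=\alpha$ says that $\xi=dX^\top\Xi$. So $\Phi$ is the cotangent lift of a diffeomorphism $X$ of $\Omega^\circ$, and $\tilde H_j\circ\Phi=H_j$ means $X^*\tilde g_j=g_j$. By the definition of $\Phi$, the map $X$ is the identity in the boundary normal coordinates of $g_1$ and $\tilde g_1$. It therefore extends smoothly to the boundary and fixes it.
\end{proof}

\end{document}
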